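\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sphere theorems without ellipticity]{Alexandrov sphere theorems for Sobolev hypersurfaces without ellipticity}
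\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a bounded connected domain of $\R^{n+1}$ with constant $k$-th mean curvature, $3\le k\le n$, is a ball as soon as its boundary is locally the graph of a continuous $W^{2,p}$-function with $p=\frac{k(k-1)}{2}+1$. No ellipticity or sign condition is imposed, and $p$ does not depend on $n$. For $k=n$ we reach the optimal exponent $p=n$. The main tool is a Morse inequality for the $k$-th mean curvature, from which we deduce that ellipticity propagates along Sobolev graphs.
\end{abstract}

\maketitle
\tableofcontents
\noindent{\small MSC-classes 2020: 53C24, 35J60, 58E05.}

\section{Introduction}

\subsection{Background and motivation}
A bounded connected $C^2$-domain $\Omega\subseteq\R^{n+1}$ whose $k$-th mean curvature $H_{\Omega,k}$ is constant is a ball \cite{Al,Ros,Ko,MR}. For $k\ge2$ the proofs start from the same observation. Where $\partial\Omega$ touches a circumscribed sphere, the vector $\kappa_\Omega$ of the principal curvatures lies in the G\aa rding cone
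$$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\},$$
where $\sigma_j$ is the $j$-th elementary symmetric function. Since $\kappa_\Omega$ is continuous and $\sigma_k(\kappa_\Omega)$ does not vanish, $\kappa_\Omega$ cannot leave this cone. Thus the equation is elliptic.

On a hypersurface of Sobolev class the curvatures are only measurable, and nothing obvious prevents them from visiting several components of $\{\sigma_k>0\}$. Accordingly, ellipticity or a form of mean convexity is a hypothesis in the non-smooth sphere theorems of Alexandrov \cite{Al} and of Hug and Santilli \cite{HS}. It is also a hypothesis in the following result, which is the closest to ours. A $W^{2,p}$-domain is an open set which is locally the epigraph of a continuous $W^{2,p}$-function (Definition \ref{def domain}).

\begin{theorem*}[Santilli--Valentini {\cite[Theorem 6.2]{SV}}]
Let $\Omega\subseteq\R^{n+1}$ be a bounded connected $W^{2,n}$-domain such that $H_{\Omega,k}$ is almost everywhere constant and
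\begin{equation}\label{ellipticity}
H_{\Omega,1}\ge0,\ \dots,\ H_{\Omega,k-1}\ge0\quad\text{almost everywhere.}
\end{equation}
Then $\Omega$ is a ball.
\end{theorem*}

\noindent Their proof rests on a Legendrian cycle carried by the proximal normal bundle, a construction extended to unions of graphs in \cite{Va}. In this paper we ask whether \eqref{ellipticity} can be proved instead of assumed.

\subsection{The sphere theorem}
Our main result is the following.

\begin{thm}[cf.\ Theorem \ref{sphere}]\label{A}
Let $2\le k\le n$ and let $\Omega\subseteq\R^{n+1}$ be a bounded connected $W^{2,p}$-domain such that $H_{\Omega,k}$ is almost everywhere constant. Then $\Omega$ is a ball in each of the following cases:
\begin{enumerate}
\item $p=1+\max\{k,\frac{k(k-1)}2\}$;
\item $p=k=n$;
\item $p=k+1$, and $|\kappa_\Omega|^{(k-1)(2k-1)}$ is integrable over the set where $\kappa_\Omega\notin\Gamma_k$.
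\end{enumerate}
\end{thm}

For instance, in every dimension a bounded connected $W^{2,4}$-domain with constant third mean curvature is a ball. For $W^{2,n}$-domains, cases (1) and (2) show that \eqref{ellipticity} is superfluous whenever $k(k-1)<2n$ or $k=n$. This covers $k=2,3$ in all dimensions and all $k\ge 2$ when $n\le4$. For the remaining $k$, case (3) replaces \eqref{ellipticity} by an integrability condition on the set where it fails. The exponent in (2) is optimal (Remark \ref{spindle}).

\subsection{Morse inequalities and propagation of ellipticity}
Cases (1) and (3) follow from a local substitute for the continuity argument recalled above. We write $\kappa[u]$ for the principal curvatures of the graph of $u$.

\begin{thm}[cf.\ Theorem \ref{propagation}]\label{B}
Let $2\le k\le n$, let $U\subseteq\R^n$ be open and connected, and let $u\in W^{2,p}_\loc(U)$ with $p=1+\max\{k,\frac{k(k-1)}2\}$. If $\sigma_k(\kappa[u])\ge c>0$ almost everywhere, and $\kappa[u]\in\Gamma_k$ on a set of positive measure, then $\kappa[u]\in\Gamma_k$ almost everywhere.
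\end{thm}

For $\det D^2u$ and $u\in W^{2,\infty}$ the analogous statement is due to \v Sver\'ak, with $W^{2,2}$ sufficing in the plane; see \cite{LMP,GT}. Guerra and Tione \cite{GT} extended it to every value of the index and to quasiregular gradients. Faraco and Zhong \cite{FZ} asked whether it holds for $\sigma_k(D^2u)$ in $W^{2,\infty}$; see also \cite{DiMy}. Our proof applies to $\sigma_k(D^2u)$ without change.

The arguments for the determinant use the degree of the gradient map, which is not available for $k<n$. We replace it by the next inequality. Put $\sigma_k^\Gamma=\sigma_k\mathbf 1_{\Gamma_k}$ and $\sigma_k^-=\max\{-\sigma_k,0\}$. A \emph{sweep} on an open set $U$ is a non-decreasing, piecewise smooth path $(u_s)_{0\le s\le1}$ of smooth functions on $U$ which does not depend on $s$ outside a compact set. A dot denotes the derivative in $s$.

\begin{thm}[cf.\ Theorem \ref{Morse}]\label{C}
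If $(u_s)$ and $(v_s)$ are sweeps with $u_0=v_0$ and $u_1=v_1$, then
$$\int_0^1\!\!\int_U\dot u_s\,(\sigma_k^\Gamma-\sigma_k^-)(\kappa[u_s])\,dx\,ds\le\int_0^1\!\!\int_U\dot v_s\,\sigma_k^\Gamma(\kappa[v_s])\,dx\,ds.$$
\end{thm}

For $k=n$ this follows by integrating the Morse inequalities over all affine functions, an idea that goes back to \v Sver\'ak's quasiconvex functions \cite{Sv}. The quasiconvexity of $\sigma_k^\Gamma$ for $k<n$ is proved in \cite{FZ}, but it does not control the points outside $\Gamma_k$. We construct a complex whose homology has density $|\sigma_k|$ and whose lowest degree corresponds to $\Gamma_k$. It is the Koszul complex of $k$ generic convolution operators acting on the chains of sublevel sets. The model is Demailly's holomorphic Morse inequalities \cite{De} on a generic complete intersection, and the use of Koszul complexes is borrowed from the theory of Newton polyhedra \cite{Kou}. No result from these theories is needed.

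To deduce Theorem \ref{B} we add dummy variables, which turns $\sigma_k(\kappa)$ into $\sum_j\sigma_j(a)\sigma_{k-j}(\kappa)$ for a small vector $a$. The exponent $\frac{k(k-1)}2+1$ comes from choosing $a$ with $\sigma_1(a)=0$. Once ellipticity is known, we conclude along the lines of Ros \cite{Ros}.

\subsection{The Gauss--Kronecker curvature}
Case (2) rests on a version of Hadamard's theorem, which we prove with Kuiper's method of top-sets \cite{Ku} and a capacity estimate.

\begin{thm}[cf.\ Theorem \ref{Hadamard}]
A bounded $W^{2,n}$-domain of $\R^{n+1}$, $n\ge2$, with connected boundary and $H_{\Omega,n}\ge c>0$ almost everywhere is convex.
\end{thm}

\subsection{What remains open}
One would like to drop \eqref{ellipticity} for all $W^{2,n}$-domains and all $k$, or even for $W^{2,k}$-domains. We do not achieve this. In the class $W^{2,n}$ the range $k<n\le\frac{k(k-1)}2$, which starts with $(n,k)=(5,4)$, is covered only under the extra integrability in (1) or (3). We do not claim that the exponent in (1) is optimal. Finally, \cite{SV} also admits images of $W^{2,n}$-domains under $C^2$-diffeomorphisms, which we do not consider.

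\section{Notation and background}

Scalar products are denoted by $\bullet$. The letters $C$ and $c'$ stand for positive constants that may change from line to line.

\subsection{Symmetric functions}
The functions $\sigma_j$ are not normalized, $\sigma_0=1$, and we use the same symbols $\sigma_j$ and $\Gamma_k$ for any number of variables. The set $\Gamma_k$ is an open convex cone and a connected component of $\{\sigma_k>0\}$; see \cite{Ga,CNS}. On $\Gamma_k\subseteq\R^n$ the means $H_j=\sigma_j/\binom nj$ satisfy Maclaurin's inequalities
\begin{equation}\label{Maclaurin}
H_1\ge H_{k-1}^{1/(k-1)}\ge H_k^{1/k}\qquad(k\ge2),
\end{equation}
and the second is an equality only if all the variables are equal. In particular $\sigma_k^\Gamma$ is continuous and $\sigma_k^\Gamma\le C(\sigma_1^+)^k$.

\subsection{Graphs and domains}
Let $g:\R^N\to\R$ be smooth with $D^2g>0$. For a function $u$ of class $W^{2,1}_\loc$ on an open subset of $\R^N$, let $\kappa_g[u]$ be the ordered list of the eigenvalues of $D^2g(\nabla u)D^2u$, which are real. For $W(y)=\sqrt{1+|y|^2}$ we obtain the principal curvatures $\kappa[u]=\kappa_W[u]$ of the graph.

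From $D^2W(y)^{-1}=W(y)(I+y\otimes y)$ we get $D^2W(y)\le I/W(y)$ and $D^2W(y+h)\le(1+|h|)^3D^2W(y)$. The min-max principle then gives
\begin{equation}\label{perturb}
|\kappa[u]|\le\frac{C|D^2u|}{W(\nabla u)},\qquad|\kappa[u+\phi]-\kappa[u]|\le C\|\phi\|_{C^2}(1+|\kappa[u]|)\quad\text{if }\|\phi\|_{C^2}\le1.
\end{equation}

\begin{definition}\label{def domain}
An open set $\Omega\subseteq\R^{n+1}$ is a \emph{$W^{2,p}$-domain} if every point of $\partial\Omega$ has a neighbourhood which, after a rigid motion, is a cylinder $U\times(-\epsilon,\epsilon)$ over a ball, in which $\Omega=\{(x,t):t>u(x)\}$ for some $u\in W^{2,p}(U)\cap C(U)$ with $|u|<\epsilon$.
\end{definition}

In such a chart the perimeter measure $\mu$ of $\Omega$ is $W(\nabla u)\,dx$ and the exterior normal is $\nu=(\nabla u,-1)/W(\nabla u)$. On $\partial\Omega$, integrability and ``almost everywhere'' refer to $\mu$. We put $\kappa_\Omega=\kappa[u]$ and $H_{\Omega,j}=H_j(\kappa_\Omega)$. By \cite[Theorem 13]{CZ}, almost all of $\partial\Omega$ is covered by countably many $C^2$-hypersurfaces, whose curvatures agree with $\kappa_\Omega$ almost everywhere. So $\kappa_\Omega$ does not depend on the chart, and for $p=n$ it is the curvature used in \cite{SV}.

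\subsection{Chain complexes}
We use real chain complexes in non-negative degrees with finite-dimensional total homology. For $q\in\mathbf Z$ let
$$\E_q(K)=\sum_{i\le q}(-1)^{q-i}\dim H_i(K),\qquad\text{so that}\qquad\E_q+\E_{q+1}\ge0.$$
By the long exact sequence, $\E_q(K)\le\E_q(K')+\E_q(K'')$ whenever $0\to K'\to K\to K''\to0$ is exact. In the same way, chain maps $\mathsf u:K\to K'$ and $\mathsf v:K'\to K''$ satisfy
\begin{equation}\label{cones}
\E_q(\Cone\mathsf u)\le\E_q(K')+\E_{q-1}(K),\qquad\E_q(\Cone\mathsf{vu})\le\E_q(\Cone\mathsf u)+\E_q(\Cone\mathsf v).
\end{equation}
To avoid questions of measurability we use the upper integral $\int^*$, which is monotone and subadditive.

\section{Morse inequalities for the $k$-th mean curvature}

In this section $d=2N$ and $z=(x,y)\in\R^N\times\R^N=\R^d$.

\subsection{The derivatives of the determinant}
Let $M$ be a real symmetric $d\times d$ matrix, and let $G$ be a positive definite symmetric matrix in the variables $y$, extended by zero to $\R^d$. For $0\le j\le N$ we define
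$$P_j(M,G)=\Big(-\frac{d}{dt}\Big)^j\det(M+tG)\Big|_{t=0},$$
and we omit $G$ when it is fixed. As a function of $M$, this is a homogeneous polynomial of degree $d-j$ which is affine in every rank-one direction. Moreover $P_{j+1}=-\partial_GP_j$, where $\partial_G$ is the derivative in the direction $G$, and $(-1)^jP_j(I)>0$. The next lemma is standard in the theory of hyperbolic polynomials \cite{Ga}.

\begin{lemma}\label{index}
All the roots of $s\mapsto P_j(M+sI,G)$ are real. If $P_j(M,G)\ne0$, let $\iota_j(M,G)$ be $j$ plus the number of positive roots, counted with multiplicity. Then $\iota_j$ is locally constant, $(-1)^{\iota_j}P_j>0$, and for $e\in\R^d$ each of the differences
$$\iota_{j+1}(M)-\iota_j(M),\qquad\iota_j(M)-\iota_j(M+e\otimes e)$$
equals $0$ or $1$ whenever it is defined.
\end{lemma}

\begin{proof}
Let $\mathfrak H$ be the set of complex symmetric matrices with positive definite imaginary part. Then $P_0$ has no zeros in $\mathfrak H$. Suppose the same holds for $P_j$, and let $B\ge0$. For $Z\in\mathfrak H$ the roots of $t\mapsto P_j(Z+tB)$ have negative imaginary part, so $\im(\partial_BP_j/P_j)\le0$ on $\mathfrak H$. For $B=G$ and $j<N$ this harmonic function does not vanish at $iI$, so it vanishes nowhere. By induction no $P_j$ has zeros in $\mathfrak H$. Hence the roots are real, and the first two properties of $\iota_j$ follow.

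The rational function $s\mapsto(\partial_BP_j/P_j)(M+sI)$ vanishes at infinity and has non-positive imaginary part in the upper half-plane. It therefore equals $\sum_{i=1}^m c_i/(s-s_i)$ with $c_i>0$ and $s_1<\dots<s_m$. Thus the roots of $P_{j+1}$ arise from those of $P_j$ by replacing one copy of each of $s_1,\dots,s_m$ with one point in each interval $(s_i,s_{i+1})$. For $B=e\otimes e$ the roots of $P_j(\cdot+B)=P_j+\partial_BP_j$ arise in the same way, with one more point in $(-\infty,s_1)$ if $m\ge1$. In both cases the number of positive roots drops by $0$ or $1$.
\end{proof}

Notice that $\iota_0$ is the Morse index. We set
$$F_{j,q}=(-1)^qP_j\,\mathbf 1_{\{P_j\ne0,\ \iota_j\le q\}}.$$
This function is continuous, and its variation along any path is at most that of $P_j$.

\begin{lemma}\label{adapted}
Let $j<N$. For every $(M,G)$ there is a basis $e_1,\dots,e_N$ of the $y$-space with $G=\sum_ie_i\otimes e_i$ and the following property. If $(M',G',e_1',\dots,e_N')$ is within distance $\epsilon\le1$ of $(M,G,e_1,\dots,e_N)$ and $\tau\in[0,\infty)^N$, then
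$$F_{j,q-1}\Big(M'+\sum_i\tau_ie_i'\otimes e_i',G'\Big)\le\Big(\frac{F_{j+1,q}(M,G)}N+C\epsilon\Big)\sum_i\tau_i+C\,\Pi(\tau).$$
Here $\Pi(\tau)=\prod_i(1+\tau_i)-\sum_i\tau_i$, and $C$ depends only on $N$ and on a bound for $|M|+|G|$.
\end{lemma}

\begin{proof}
The polynomial $P_j(M'+\sum\tau_ie'_i\otimes e'_i,G')$ is affine in each $\tau_i$. Hence replacing the primed quantities by the unprimed ones changes the left side by at most $C\epsilon\prod(1+\tau_i)$, and we may take $\epsilon=0$. By continuity and compactness we may also assume that $P_j(M)$ and $P_{j+1}(M)$ are not zero.

The quadratic form $w\mapsto-\partial_{G^{1/2}w\otimes G^{1/2}w}P_j(M)$ on $\R^N$ has trace $P_{j+1}(M)$. Like every quadratic form, it takes a single value on some orthonormal basis $w_1,\dots,w_N$. With $e_i=G^{1/2}w_i$ we get
$$P_j(M+s\,e_i\otimes e_i)=P_j(M)-sP_{j+1}(M)/N.$$
Let $s>N|P_j(M)/P_{j+1}(M)|$. By Lemma \ref{index}, the integers $\iota_j(M+s\,e_i\otimes e_i)+1$ and $\iota_{j+1}(M)$ have the same parity and lie in $\{\iota_j(M),\iota_j(M)+1\}$. So they are equal, and consequently
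$$|F_{j,q-1}(M+s\,e_i\otimes e_i)-sF_{j+1,q}(M)/N|\le3|P_j(M)|\quad\text{for all }s\ge0.$$
This is the assertion when only one $\tau_i$ is non-zero. In general let $\tau_1$ be the largest entry. Since $\tau_i\le1+\tau_1\tau_i$, setting $\tau_2,\dots,\tau_N$ equal to zero changes both the left side and $\sum\tau_i$ by at most $C\,\Pi(\tau)$.
\end{proof}

\subsection{Koszul complexes of sublevel sets}
Fix a smooth function $g(y)$ with positive definite Hessian, regarded as a function of $z$, and put $G=D^2g$. Fix also a non-negative $\omega\in C_c(\R^N)$. A \emph{step} is a pair $(S,S')$ of smooth functions on $\R^d$ such that $\psi=S'-S$ is non-negative and has compact support. With $S_s=S+s\psi$ we define
$$I_{j,q}(S,S')=\int_0^1\!\!\int_{\R^d}\psi\,\omega(\nabla_xS_s)\,F_{j,q}(D^2S_s,G)\,dz\,ds.$$

Let $\mathcal A\simeq\R^{d+1}$ be the space of affine functions $\ell$ on $\R^d$, and let $d\ell$ be Lebesgue measure multiplied by $\omega(\nabla_x\ell)$. We denote by $C_\ell(S,S')$ the singular chain complex of the pair $(\{S<\ell\},\{S'<\ell\})$. By excision, its homology does not change if both sets are intersected with an open neighbourhood of $\spt\psi$.

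\begin{lemma}\label{base}
The function $\ell\mapsto\dim H_*(C_\ell(S,S'))$ has an integrable majorant, and
$$\int^*_{\mathcal A}\E_q(C_\ell(S,S'))\,d\ell\le I_{0,q}(S,S').$$
\end{lemma}

\begin{proof}
By excision we may modify $S$ away from $\spt\psi$ so that it grows superlinearly. Let $\Theta(z,s)\in\mathcal A$ be the first order Taylor polynomial of $S_s$ at $z$. The Jacobian of $\Theta$ is $\psi|\det D^2S_s|$. Almost every $\ell$ is a regular value of $\Theta$ outside $\Theta(\R^d\times\{0,1\})$. For such $\ell$, the set $Z_\ell=\Theta^{-1}(\ell)\cap(\R^d\times[0,1])$ is finite, and $0$ is a regular value of the proper functions $S-\ell$ and $S'-\ell$.

For small $\epsilon>0$ consider the proper function $w=(S-\ell)/(\psi+\epsilon)$. We have $\{w<0\}=\{S<\ell\}$, and the inclusion $\{w<-1\}\subseteq\{S'<\ell\}$ is a homotopy equivalence. A critical point of $w$ with value $-s$ is a point where $\ell$ is tangent to $S_s+s\epsilon$, and there $D^2w=D^2S_s/(\psi+\epsilon)$. By the implicit function theorem, the critical points with values in $[-1,0]$ are non-degenerate and correspond to the points of $Z_\ell$, with the same indices. The Morse inequalities \cite[\S5]{Mi} give $\dim H_*(C_\ell)\le\#Z_\ell$ and
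$$\E_q(C_\ell)\le\sum_{(z,s)\in Z_\ell}(-1)^{q-\iota_0(D^2S_s(z))}\mathbf 1_{\{\iota_0(D^2S_s(z))\le q\}}.$$
We conclude with the area formula.
\end{proof}

\begin{definition}
Let $t=(t_1,\dots,t_j)$ be positive rationals. A \emph{system of type $t$} is a list $f=(\Lambda,f_1,\dots,f_j)$ with the following properties:
\begin{enumerate}
\item $\Lambda$ is a lattice of rank $N+1$ consisting of affine functions of $y$ with rational coefficients;
\item each $f_i:\Lambda\to\R$ has finite support, and $m\le t_ig$ on $\R^N$ whenever $f_i(m)\ne0$.
\end{enumerate}
\end{definition}

Given a system and $\ell\in\mathcal A/\Lambda$, put $K^0(S,S')=\bigoplus_{m\in\Lambda}C_{\ell+m}(S,S')$. Let $\Phi$ be smooth and let $m\in\Lambda$ satisfy $m\le\Phi$. The inclusions $\{S+\Phi<\ell'\}\subseteq\{S<\ell'-m\}$, for $\ell'\in\ell+\Lambda$, define a chain map
$$T_m:K^0(S+\Phi,S'+\Phi)\to K^0(S,S').$$
These maps commute with each other. Hence they act on the complexes defined inductively by
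$$K^i(S,S')=\Cone\Big(\sum_mf_i(m)T_m:K^{i-1}(S+t_ig,S'+t_ig)\to K^{i-1}(S,S')\Big).$$
The complex $K^j(S,S')$ has a finite filtration whose quotients are shifts of complexes $K^0(S+cg,S'+cg)$. By Lemma \ref{base}, the dimension of its homology has an integrable majorant on $\mathcal A/\Lambda$. We may therefore define
$$b_q(f;S,S')=\int^*_{\mathcal A/\Lambda}\E_q(K^j(S,S'))\,d\ell,\qquad\text{and}\qquad b_q+b_{q+1}\ge0.$$
Two consecutive steps $S\le S'\le S''$ give an exact sequence
\begin{equation}\label{exact}
0\to K^j(S',S'')\to K^j(S,S'')\to K^j(S,S')\to0.
\end{equation}

The next lemma allows us to choose the system separately for each local problem.

\begin{lemma}\label{generic}
Enlarging $\Lambda$ does not increase $b_q$. For two systems $f,f'$ of type $t$ there is a third system $f''$ of type $t$ such that $b_q(f'';\cdot)\le\min\{b_q(f;\cdot),b_q(f';\cdot)\}$ for all $q$ and all steps.
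\end{lemma}

\begin{proof}
For a larger lattice, $K^j$ is the direct sum of the old complexes over the finitely many cosets. This proves the first assertion. We may thus assume that $f$ and $f'$ have the same lattice.

Let $\mathbf K\subseteq\R$ be the field generated by the values of the $f_i$ and $f'_i$. Choose $\xi\in\R$ transcendental over $\mathbf K$ and put $f_i''=(1-\xi)f_i+\xi f_i'$. With an indeterminate $X$ in place of $\xi$, the construction yields a complex $\mathcal K$ of free $\mathbf K[X]$-modules. By the filtration above, its homology is finitely generated for almost every $\ell$. Let $r_q$ be the rank of $H_q(\mathcal K)$ and $\theta_q$ the number of its $X$-primary cyclic summands. By the universal coefficient theorem, the $q$-th Betti number is $r_q$ for $f''$ and $r_q+\theta_q+\theta_{q-1}$ for $f$. So $\E_q$ for $f$ exceeds $\E_q$ for $f''$ by $\theta_q\ge0$. The same argument applies to $f'$, with $X-1$ in place of $X$.
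\end{proof}

We say that a statement holds \emph{for $t_1\ll\dots\ll t_j\ll1$} if it holds for all small rational $t_j$, for all rational $t_{j-1}$ small in terms of $t_j$, and so on. Let $\beta_{j,q}(S,S')$ be the infimum of the $c\in\R$ such that, for $t_1\ll\dots\ll t_j\ll1$, some system $f$ of type $t$ satisfies
$$b_q(f;S,S')\le c\,t_1\cdots t_j.$$
By Lemma \ref{generic}, finitely many such inequalities can be achieved with a single system. Therefore upper bounds for $\beta_{j,q}$ add along consecutive steps, by \eqref{exact}. For the same reason,
\begin{equation}\label{positive}
\beta_{j,q}(S,S')\le c_1\ \text{ and }\ \beta_{j,q+1}(S,S')\le c_2\quad\Longrightarrow\quad c_1+c_2\ge0.
\end{equation}

\begin{theorem}\label{Koszul}
For $0\le j\le N$, every $q$ and every step, $\beta_{j,q}(S,S')\le I_{j,q}(S,S')$.
\end{theorem}

\begin{proof}
The case $j=0$ is Lemma \ref{base}. Assume the assertion for some $j<N$. We first prove a local estimate.

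\smallskip
\noindent\textbf{Claim.} \emph{Let $z_0$ and $M$ range in bounded sets and let $0<r\le\epsilon$ be small. Put $B=B(z_0,r)$. If $\psi=S'-S\in C_c^\infty(B)$ and $|D^2S_s-M|\le\epsilon$ on $2B$ for $0\le s\le1$, then}
$$\beta_{j+1,q}(S,S')\le I_{j+1,q}(S,S')+C\epsilon\int\psi+Cr^{d+3}.$$

\emph{(a) Choice of $f_{j+1}$.} Take the basis given by Lemma \ref{adapted} for $(M,G(z_0))$, and approximate it within $r^3$ by a rational basis, again denoted by $e_i$. By Taylor's formula there is a rational affine function $\ell_0(y)$ such that $Q=\ell_0+\frac12\sum(e_i\bullet y)^2$ satisfies
$$r^3\le g-Q\le Cr^3,\qquad|\nabla(g-Q)|\le Cr^2\qquad\text{on }B(y_0,4r).$$
Fix a small rational $t=t_{j+1}$ and put $\rho=t^2$. Let $\gamma$ be the convolution of $\gamma_0(s)=\max_{a\in\mathbf Z}(as-a^2/2)$ with an even mollifier supported in $[-\rho,\rho]$. Then $\gamma\ge\gamma_0$, with equality at distance at least $\rho$ from $\frac12+\mathbf Z$. The function $\gamma(s)-s^2/2$ is $1$-periodic, and it is bounded by $1$ together with its derivative. For a rational $h>0$ with $Nh^2\le r^3$, which will tend to $0$, define
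$$\phi=\ell_0+h^2\sum_i\gamma(e_i\bullet y/h),\qquad\tau_i=t\gamma''(e_i\bullet y/h)\ge0.$$
Then $tD^2\phi=\sum\tau_ie_i\otimes e_i$, and each $\tau_i$ has mean $t$. On $2B$ we have $0\le g-\phi\le Cr^3$ and $|\nabla(g-\phi)|\le Cr$.

For $\alpha\in\mathbf Z^N$ the rational affine function
$$m_\alpha=\ell_0+\sum_i\big(h\alpha_i\,e_i\bullet y-h^2\alpha_i^2/2\big)\le\phi$$
is tangent to $Q$ at the point $y_\alpha$ where $e_i\bullet y_\alpha=h\alpha_i$ for all $i$. We keep only the $\alpha$ with $|y_\alpha-y_0|\le3r$. The convex function $g-m_\alpha$ is at most $Cr^3$ at $y_\alpha$ and at least $c'r^2$ on $\partial B(y_\alpha,r)$. So it attains its minimum in $B(y_\alpha,r)$, where it is positive. Thus $m_\alpha\le g$ everywhere, and we let $f_{j+1}$ be the characteristic function of the finite set $\{tm_\alpha\}$.

Choose $\theta\in C_c^\infty(2B)$ with $0\le\theta\le1$, $\theta=1$ on $B$ and $|D^i\theta|\le Cr^{-i}$ for $i\le2$. The function $\Phi=g-\theta(g-\phi)$ satisfies $m_\alpha\le\Phi\le g$ everywhere, and $\Phi=\phi$ on $B$. Consider any system of type $(t_1,\dots,t_j)$ whose lattice contains the $tm_\alpha$, and append $f_{j+1}$ to it. Then $K^{j+1}(S,S')$ is the cone of the composition
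$$K^j(S+tg,S'+tg)\xrightarrow{\ \mathsf u\ }K^j(S+t\Phi,S'+t\Phi)\xrightarrow{\ \mathsf v\ }K^j(S,S'),$$
where $\mathsf u=T_0$ and $\mathsf v=\sum_\alpha T_{tm_\alpha}$.

\emph{(b) The cone of $\mathsf u$.} The map $\mathsf u$ is an injection into $K^j(S+t\Phi,S'+tg)$ followed by a surjection. By \eqref{exact} and \eqref{cones},
\begin{equation}\label{cone u}
\E_q(\Cone\mathsf u)\le\E_q(K^j(S+t\Phi,S+tg))+\E_{q-1}(K^j(S'+t\Phi,S'+tg)).
\end{equation}
The increment of these two steps is at most $Ctr^3$ and is supported in $2B$. Along them the Hessian is a bounded matrix plus $\sum\tau_i'e_i\otimes e_i$ with $0\le\tau_i'\le\tau_i$, so that $|P_j|\le C\prod(1+\tau_i)$. For small $h$, the two corresponding integrals $I_{j,q}$ and $I_{j,q-1}$ are therefore at most $Ctr^{d+3}$.

\emph{(c) The cone of $\mathsf v$.} For any step $(R,R')$ let $V(R,R')$ be the cone of
$$\mathsf v:K^j(R+t\Phi,R'+t\Phi)\to K^j(R,R').$$
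These complexes satisfy the analogue of \eqref{exact}. On the open cell
$$O_\alpha=\{z\in B:|e_i\bullet y/h-\alpha_i|<\tfrac12-\rho\text{ for all }i\}$$
we have $\Phi=m_\alpha$ and $m_\alpha-m_{\alpha'}\ge\rho h^2$ for $\alpha'\ne\alpha$. For small $h$, every $\alpha$ with $O_\alpha\ne\varnothing$ is among those we have kept.

We observe that \emph{$V(R,R')$ is acyclic if $R'-R\in C_c^\infty(O_\alpha)$ and $R'-R\le t\rho h^2$}. By the filtration of $K^j$, it is enough to check this for $K^0$. By excision we may intersect all sets with $O_\alpha$. Then $T_{tm_\alpha}$ is an isomorphism. For $\alpha'\ne\alpha$ the map $T_{tm_{\alpha'}}$ is zero on relative chains, because
$$O_\alpha\cap\{R+t\Phi<\ell'\}\subseteq\{R'<\ell'-tm_{\alpha'}\}.$$

Let $\chi:\R\to[0,1]$ be smooth and $1$-periodic, equal to $0$ within distance $2\rho$ of $\frac12+\mathbf Z$ and to $1$ beyond distance $3\rho$. Put $\zeta=\prod\chi(e_i\bullet y/h)$, so that $\zeta\tau_i=0$, and write
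$$\psi=\psi'+\sum_\alpha\psi_\alpha,\qquad\psi'=(1-\zeta)\psi,\qquad\psi_\alpha=\mathbf 1_{O_\alpha}\zeta\psi.$$
We pass from $S$ to $S'$ in $L$ rounds. In each round we add $\psi'/L$, and then the $\psi_\alpha/L$ one at a time. For large $L$ the latter steps have acyclic $V$. With $R_i=S_{i/L}$ and $R_i'=R_i+\psi'/L$, we infer from \eqref{cones} that
\begin{equation}\label{cone v}
\E_q(\Cone\mathsf v)\le\sum_{i=0}^{L-1}\Big[\E_q(K^j(R_i,R_i'))+\E_{q-1}(K^j(R_i+t\Phi,R_i'+t\Phi))\Big].
\end{equation}
As $L\to\infty$, the sum of the corresponding integrals $I_{j,q}$ and $I_{j,q-1}$ tends to
$$\int_0^1\!\!\int(1-\zeta)\psi\,\omega(\nabla_xS_s)\Big[F_{j,q}(D^2S_s,G)+F_{j,q-1}\Big(D^2S_s+\sum_i\tau_ie_i\otimes e_i,G\Big)\Big]dz\,ds.$$
The first term in the bracket is bounded, and we estimate the second by Lemma \ref{adapted}. As $h\to0$, the periodic functions $(1-\zeta)\sum\tau_i=\sum\tau_i$ and $(1-\zeta)\Pi(\tau)$ converge weakly to their means. Since the $e_i$ form a basis, the first mean is $Nt$ and the second is at most $C(\rho+t^2)$. The upper limit of the integral is therefore at most
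$$t\Big(I_{j+1,q}(S,S')+C(\epsilon+t)\int\psi\Big).$$

\emph{(d) Proof of the Claim.} Given $t$, we choose $h$ and then $L$ so that the errors in these two limits are less than $t^2$. By \eqref{cones}, \eqref{cone u} and \eqref{cone v}, the number $\E_q(K^{j+1}(S,S'))$ is bounded by a finite sum of terms $\E_q$ and $\E_{q-1}$ of complexes $K^j$. The steps involved do not depend on $t_1,\dots,t_j$ or on the system. We apply the induction hypothesis to all of them with a single system, which is possible by Lemma \ref{generic}. For $t_1\ll\dots\ll t_j\ll1$ we obtain a system of type $(t_1,\dots,t_j,t)$ with
$$b_q\le t_1\cdots t_j\,t\Big(I_{j+1,q}(S,S')+C(\epsilon+t)\int\psi+Cr^{d+3}+Ct\Big).$$
As $t$ is any small rational, the Claim follows.

\emph{(e) Arbitrary steps.} Let $\{\vartheta_\nu\}$ be a partition of unity on $\spt\psi$ made of at most $Cr^{-d}$ functions. We take them supported in balls of radius $r$ with bounded overlap, and with $|D^i\vartheta_\nu|\le Cr^{-i}$ for $i\le2$. We pass from $S$ to $S'$ in $L=\lceil r^{-5/2}\rceil$ rounds, adding in each round the $\vartheta_\nu\psi/L$ one at a time. The functions met in the $i$-th round are within $Cr^{1/2}$ of $S_{i/L}$ in $C^2$. So the Claim applies to each of these steps with $\epsilon=Cr^{1/2}$, and the errors add up to at most $Cr^{1/2}+CLr^3\le Cr^{1/2}$. As $r\to0$, the sum of the integrals $I_{j+1,q}$ tends to $I_{j+1,q}(S,S')$. This completes the induction.
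\end{proof}

\subsection{The inequality for graphs}

\begin{theorem}\label{Morse}
Let $g:\R^N\to\R$ be smooth with $D^2g>0$, and let $1\le k\le N$. If $(u_s)$ and $(v_s)$ are sweeps on $U\subseteq\R^N$ with $u_0=v_0$ and $u_1=v_1$, then
$$\int_0^1\!\!\int_U\dot u_s\,(\sigma_k^\Gamma-\sigma_k^-)(\kappa_g[u_s])\,dx\,ds\le\int_0^1\!\!\int_U\dot v_s\,\sigma_k^\Gamma(\kappa_g[v_s])\,dx\,ds.$$
\end{theorem}

\begin{proof}
After multiplying by a cut-off function we may assume that $U=\R^N$. Let $\omega$ be supported in the unit ball. Let $\theta\in C_c^\infty(\R^N)$, $0\le\theta\le1$, be equal to $1$ on a large ball, and set
$$S_s(x,y)=u_0(x)-x\bullet y+\theta(y)\big(u_s(x)-u_0(x)\big).$$
On the support of $\dot S_s\,\omega(\nabla_xS_s)$ the variable $y$ is bounded independently of $\theta$. So there $\dot S_s=\dot u_s$, $\nabla_xS_s=\nabla u_s-y$, and
$$D^2S_s=M=\begin{pmatrix}A&-I\\-I&0\end{pmatrix},\qquad A=D^2u_s.$$
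Since $\det(M+tG)=(-1)^N\det(I-tGA)$, we have $P_j=(-1)^Nj!\,\sigma_j(\kappa)$, where $\kappa$ lists the eigenvalues of $GA$. The matrix $M$ is invertible for every $A$, so $\iota_0=N$. If $\sigma_1,\dots,\sigma_k$ are not zero, Lemma \ref{index} shows that $\iota_k-N$ is the number of sign changes in $1,\sigma_1,\dots,\sigma_k$. Hence
$$F_{k,N}=k!\,\sigma_k^\Gamma(\kappa),\qquad F_{k,N+1}\le k!\,(\sigma_k^--\sigma_k^\Gamma)(\kappa),$$
and by continuity these relations hold for every $A$.

We apply Theorem \ref{Koszul} to the steps $(S_{i/L},S_{(i+1)/L})$ and let $L\to\infty$. This gives
$$\beta_{k,N+1}(S_0,S_1)\le k!\int_0^1\!\!\iint\dot u_s\,\omega(\nabla u_s-y)\,(\sigma_k^--\sigma_k^\Gamma)(\kappa)\,dy\,dx\,ds.$$
The sweep $(v_s)$ leads to the same $S_0$ and $S_1$, and it bounds $\beta_{k,N}(S_0,S_1)$ by the analogous integral of $\sigma_k^\Gamma$. We conclude by using \eqref{positive} and letting $\omega$ tend to the Dirac mass at $0$.
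\end{proof}

Let $U\subseteq\R^n$ be open, $k\le n$ and $u\in W^{2,k}_\loc(U)$. Let $\psi_1,\psi_2\in C_c^\infty(U)$ be non-negative and supported in a compact set $K\subseteq U$. For $t\in[0,s]^2$ and a family $h_t$ of functions on $U$, we write
\begin{equation}\label{loop notation}
\kappa_t=\kappa[u+t_1\psi_1+t_2\psi_2],\qquad\oint_sh_t=\sum_{i=1}^2\int_{\partial[0,s]^2}\Big(\int_Uh_t\psi_i\,dx\Big)dt_i.
\end{equation}

\begin{corollary}\label{loop}
For every $a\in\R^l$ and $s>0$, with $C=\sup\psi_1+\sup\psi_2$,
$$\Big|\oint_s\sigma_k^\Gamma(\kappa_t,a)\Big|\le Cs\sup_{t\in[0,s]^2}\int_K\sigma_k^-(\kappa_t,a)\,dx.$$
\end{corollary}

\begin{proof}
Assume first that $u$ is smooth. On $U\times\R^l$ consider the functions
$$u(x)+\tfrac12\sum_ia_i\xi_i^2+\theta(\xi/R)\big(t_1\psi_1(x)+t_2\psi_2(x)\big),$$
where $\theta\in C_c^\infty((0,1)^l)$ and $0\le\theta\le1$. The two halves of $\partial[0,s]^2$ from $(0,0)$ to $(s,s)$ define two sweeps. We apply Theorem \ref{Morse} to them, in both orders, with $g(y,\zeta)=W(y)+|\zeta|^2/2$. We divide by $R^l$ and let $R\to\infty$, so that the derivatives of the cut-off disappear. Then we let $\theta$ tend to $1$ on $(0,1)^l$.

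We find that the left side of the assertion is bounded by the integral of $\psi_i\sigma_k^-(\kappa_t,a)$ over $U$ and the four sides of the square. By \eqref{perturb} the integrands are continuous functions of $(\nabla u,D^2u)$ bounded by $C(1+|D^2u|)^k$. So this bound passes to the limit in $W^{2,k}_\loc$.
\end{proof}

\section{Propagation of ellipticity on Sobolev graphs}

\begin{theorem}\label{propagation}
Let $2\le k\le n$, let $U\subseteq\R^n$ be open and connected, and let $u\in W^{2,k+1}_\loc(U)$ satisfy $\sigma_k(\kappa[u])\ge c>0$ almost everywhere. Put $E=\{\kappa[u]\in\Gamma_k\}$ and assume one of the following:
\begin{enumerate}
\item[(i)] $k\ge3$ and $|\kappa[u]|\in L^p_\loc(U)$ for $p=\frac{k(k-1)}2+1$;
\item[(ii)] $\mathbf 1_{U\setminus E}|\kappa[u]|\in L^{(k-1)(2k-1)}_\loc(U)$.
\end{enumerate}
Then $E$ or $U\setminus E$ has measure zero.
\end{theorem}

For $k=2$ condition (ii) always holds. Thus Theorem \ref{propagation} contains Theorem \ref{B}.

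\begin{proof}
Fix $\psi_1,\psi_2$ as in \eqref{loop notation}, and write $\kappa=\kappa[u]$ and $w=1+|\kappa|$. For a small $\epsilon>0$ we choose
\begin{align*}
\bar a&=(1,\dots,1,2-k)\in\R^{k-1},&s&=\epsilon^{2k/(k-2)}&&\text{in case (i),}\\
\bar a&=(1,\dots,1)\in\R^k,&s&=\epsilon^k&&\text{in case (ii).}
\end{align*}
In both cases $\sigma_{k-1}(\bar a)\ne0$, and in case (i) $\sigma_1(\bar a)=0$. Let $\eta\in[\epsilon/2,\epsilon]$ and $t\in[0,s]^2$. By \eqref{perturb} we have $|\kappa_t-\kappa|\le Csw$. Moreover
\begin{equation}\label{expansion}
\sigma_k(\kappa_t,\eta\bar a)=\sum_{j=0}^k\eta^j\sigma_j(\bar a)\,\sigma_{k-j}(\kappa_t).
\end{equation}

\emph{Step 1.} We show that the function $\Delta=\big(\sigma_k^-+|\sigma_k^\Gamma-\mathbf 1_E\sigma_k|\big)(\kappa_t,\eta\bar a)$ satisfies
\begin{equation}\label{defect}
\int_K\Delta\,dx=s\,o(\epsilon^{k-1})\quad\text{as $\epsilon\to0$, uniformly in $t$ and $\eta$.}
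\end{equation}
Let $O(x)$ be the oscillation of $\sigma_k$ on the segment from $(\kappa,0)$ to $(\kappa_t,\eta\bar a)$. Suppose that $\sigma_k$ does not vanish on this segment. Then it is positive there, and either both endpoints lie in $\Gamma_k$ or neither does, so $\Delta=0$. If it vanishes, then $O\ge c$ and $\Delta\le2O$. Hence $\Delta\le2O\,\mathbf 1_{\{O\ge c\}}$.

In case (i) put $R=\epsilon^{-2/(k-2)}$, so that $s=R^{-k}$. Since $\sigma_1(\bar a)=0$,
$$O\le C(sw^k+\epsilon^2w^{k-2})=C\big((w/R)^k+(w/R)^{k-2}\big).$$
As $p-k=(k-1)(k-2)/2$, we obtain
$$\int_K\Delta\le Cs\int_{K\cap\{w\ge c'R\}}w^k=s\,o(R^{k-p})=s\,o(\epsilon^{k-1}).$$

In case (ii) put $X=\epsilon w^{k-1}$. Then $O\le C(sw^k+\epsilon w^{k-1})\le C(X^{k/(k-1)}+X)$, and therefore
$$\int_{K\setminus E}\Delta\le C\int_{(K\setminus E)\cap\{X\ge c'\}}X^{2k-1}=o(\epsilon^{2k-1})=s\,o(\epsilon^{k-1}).$$
On $E$ we use that $(\kappa,0)$ and $(0,\bar a)$ lie in the open convex cone $\Gamma_k$. If $sw\le c'\epsilon$, then $(\kappa_t,\eta\bar a)=(\kappa,0)+(\kappa_t-\kappa,\eta\bar a)\in\Gamma_k$ and $\Delta=0$. Otherwise the segment starting at $(\kappa,\eta\bar a)\in\Gamma_k$ shows, as above, that $\Delta\le Csw^k$. Since $w\in L^{k+1}(K)$,
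$$\int_{K\cap E}\Delta\le Cs\int_{K\cap\{w>c'\epsilon^{1-k}\}}w^k=s\,o(\epsilon^{k-1}).$$

\emph{Step 2.} Corollary \ref{loop} and \eqref{defect} give
$$\oint_s\mathbf 1_E\,\sigma_k(\kappa_t,\eta\bar a)=s^2o(\epsilon^{k-1})\quad\text{uniformly for }\eta\in[\epsilon/2,\epsilon].$$
By \eqref{expansion}, the left side is a polynomial of degree at most $k$ in $\eta/\epsilon\in[\frac12,1]$. Hence its coefficients obey the same bound. The coefficient of degree $k-1$ yields
$$\oint_s\mathbf 1_E\,\sigma_1(\kappa_t)=o(s^2).$$
Put $A=D^2W(\nabla u)\in L^\infty\cap W^{1,2}_\loc$. The function $\sigma_1(\kappa_t)$ is smooth in $t$, with derivatives bounded by $C(1+|D^2u|)$. Its derivative in $t_i$ at $t=0$ is $\Div(A\nabla\psi_i)$. Applying Green's formula and letting $\epsilon\to0$, we find
\begin{equation}\label{flux}
\int_E\Div(AV)\,dx=0\qquad\text{for }V=\psi_2\nabla\psi_1-\psi_1\nabla\psi_2.
\end{equation}

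\emph{Step 3.} By bilinearity, \eqref{flux} holds without sign conditions on $\psi_1$ and $\psi_2$. Let $\phi\in C_c^\infty(U)$. We choose two pairs $(\psi_1,\psi_2)$ which agree near $\spt\phi$ with $(x_i\phi,1)$ and $(x_i,\phi)$, cutting off the entries $1$ and $x_i$ further away. The two resulting fields add up to $2\phi\nabla x_i$. So \eqref{flux} holds for every test field $V$, and by density for every compactly supported $V\in W^{1,2}$.

Take $V=\theta(\nabla u/R)A^{-1}Z$, where $Z$ is a test field and $\theta\in C_c^\infty(\R^n)$ equals $1$ near $0$. Letting $R\to\infty$ we get $\int_E\Div Z=0$. Hence $\mathbf 1_E$ is constant.
\end{proof}

\section{$W^{2,n}$-domains with positive Gauss--Kronecker curvature}

\begin{theorem}\label{Hadamard}
Let $n\ge2$ and let $\Omega\subseteq\R^{n+1}$ be a bounded $W^{2,n}$-domain with connected boundary $\Sigma$. If $\sigma_n(\kappa_\Omega)\ge c>0$ almost everywhere, then $\Omega$ is convex. In particular $\kappa_\Omega\in\Gamma_n$ almost everywhere.
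\end{theorem}

\begin{proof}
\emph{Step 1: the Gauss map.} In each chart, $\nabla u$ is a $W^{1,n}$-map with positive Jacobian. Such maps are continuous, differentiable almost everywhere, and send null sets to null sets; see \cite[Chapters 2 and 4]{HK}. So $\Sigma$ is of class $C^1$, and the area formula holds for $\nu:\Sigma\to\Sp^n$.

Call $v\in\Sp^n$ \emph{regular} if, at each point of $\nu^{-1}\{\pm v\}$ and in some chart, $\nabla u$ is differentiable with symmetric differential of positive determinant. Almost every $v$ is regular. For such $v$ the fibre $\nu^{-1}(v)$ is finite, and its cardinality is the degree of $\nu$. Consequently
\begin{equation}\label{Gauss}
\int_\Sigma h\circ\nu\,d\mu\le C\int_{\Sp^n}h\qquad\text{for every Borel function }h\ge0.
\end{equation}
In particular $\nu(p)$ is regular for almost every $p\in\Sigma$. We define
$$Z_p=\{x\in\overline\Omega:(x-p)\bullet\nu(p)\ge0\},\qquad\Sigma_+=\{p\in\Sigma:(x-p)\bullet\nu(p)\le0\text{ for all }x\in\overline\Omega\}.$$
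The set $\Sigma_+$ is closed. It has positive measure, because $\nu(\Sigma_+)=\Sp^n$.

\emph{Step 2: caps.} Choose $\delta>0$ such that $\overline\Omega$ is a retract of its open $3\delta$-neighbourhood $O$. We claim that \emph{if $p\notin\Sigma_+$ and $v=\nu(p)$ is regular, then $Z_p$ is not contained in the open $\delta$-neighbourhood of any affine $2$-plane $\Pi$.}

Near a point of $\nu^{-1}\{\pm v\}$, placed at the origin of a chart, let $P$ be the second order Taylor polynomial of $u$. We replace $u$ by $P+(1-\theta(x/r))(u-P)$, where $\theta$ is a cut-off function equal to $1$ near $0$. Since $|\nabla(u-P)|=o(|x|)$ and $D^2P$ is invertible, for small $r$ this creates no new point with normal $\pm v$. Smoothing elsewhere, we obtain smooth domains $\Omega'$, arbitrarily close to $\Omega$ in $C^1$, with the same set $\nu^{-1}\{\pm v\}$ and the same curvatures at its points. There is a homeomorphism $\overline{\Omega'}\to\overline\Omega$ close to the identity, so $H_*(\overline{\Omega'})\to H_*(O)$ is injective.

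We apply Morse theory for manifolds with boundary \cite{Br} to the sets $Z(b)=\{x\in\overline{\Omega'}:x\bullet v\ge b\}$. As $b$ decreases, one cell is attached at each point of $\nu^{-1}(v)$. Its dimension is the number of negative principal curvatures at that point, which is even. Hence, for non-critical $b$, the map $H_q(Z(b))\to H_q(\overline{\Omega'})$ is injective, and $\dim H_q(Z(b))$ is the number of $q$-cells attached above the level $b$. Since $\overline{\Omega'}$ is connected there is only one $0$-cell, and it corresponds to the maximum point of $x\bullet v$. So the cell at $p$ has dimension $q\ge2$, and $H_q(Z(b))\to H_q(O)$ is not zero for $b$ slightly less than $p\bullet v$.

Suppose that $Z_p$ lies in the $\delta$-neighbourhood of $\Pi$. Then so does $Z(b)$, provided $b$ is close to $p\bullet v$ and $\Omega'$ is close to $\Omega$. The inclusion of $Z(b)$ is then homotopic in $O$ to the orthogonal projection onto $\Pi$. So the map above factors through $H_q(O\cap\Pi)=0$. This contradiction proves the claim.

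\emph{Step 3: capacity.} Let $p$ lie in the relative boundary $\partial\Sigma_+$. Then $p$ is a limit of points $p_i$ as in Step 2, and any neighbourhood of $Z_p$ contains $Z_{p_i}$ for large $i$. So $Z_p$ lies in no $2$-plane. In other words, the face of the convex hull of $\overline\Omega$ with normal $\nu(p)$ has dimension at least $3$.

These faces are the subdifferentials of the support function. For a convex function on $\R^n$, the points where the subdifferential has dimension at least $3$ form a countably $\mathcal H^{n-3}$-rectifiable set \cite{AAC}. Restricting the support function to affine hyperplanes, we see that the compact set $Y=\nu(\partial\Sigma_+)$ satisfies $\mathcal H^{n-2}(Y)=0$; for $n=2$ it is empty. Covering $Y$ by finitely many balls with $\sum r_i^{n-2}$ small, we find smooth functions $\eta_j:\Sp^n\to[0,1]$, equal to $1$ near $Y$, which tend to $0$ in $W^{1,2}$.

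The functions $\chi_j=\mathbf 1_{\Sigma_+}(1-\eta_j\circ\nu)$ vanish near $\partial\Sigma_+$, so they belong to $W^{1,1}(\Sigma)$. By \eqref{Gauss} they converge to $\mathbf 1_{\Sigma_+}$ in $L^1$, and
$$\int_\Sigma|\nabla\chi_j|\,d\mu\le C\|\nabla\eta_j\|_{L^2(\Sp^n)}\|\kappa_\Omega\|_{L^2(\mu)}\to0.$$
Thus $\mathbf 1_{\Sigma_+}$ is constant almost everywhere. Hence $\Sigma_+=\Sigma$, and $\Omega$ is convex.
\end{proof}

\section{Sphere theorems for $W^{2,p}$-domains}

We first find elliptic points. For $p<n$ the Alexandrov--Bakelman--Pucci estimate is not available, and we use Theorem \ref{Morse} instead.

\begin{lemma}\label{elliptic points}
If a non-empty $W^{2,k}$-domain $\Omega$ is contained in a ball of radius $R$, then
$$\esssup_{\partial\Omega}\sigma_k^\Gamma(\kappa_\Omega)\ge\tbinom nkR^{-k}.$$
\end{lemma}

\begin{proof}
We move the ball until it touches $\partial\Omega$, and we take a chart centred at the contact point. The epigraph of $u$ lies in the ball near this point. So the contact point is on the open lower hemisphere, which is the graph of a function $h_0$. For small $\epsilon>0$ and a small ball $U$, the function $h=h_0-\epsilon|x|^2$ is uniformly convex. Moreover $v=u-h$ satisfies $v\ge\epsilon|x|^2$ and $v(0)=0$. Let $\psi\in C_c^\infty(U)$, $0\le\psi\le1$, be equal to $1$ near $0$. We take $\delta$ so small that $h+s\psi$ is convex for $0\le s\le\delta$, and $\psi=1$ near $\{v\le2\delta\}$. We claim that
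\begin{equation}\label{touch}
\int_U(\delta-v)^+\sigma_k(\kappa[h])\,dx\le\int_U(\delta-v)^+\sigma_k^\Gamma(\kappa[u])\,dx.
\end{equation}
The lemma follows from this by letting $\delta$ and then $\epsilon$ tend to $0$.

By approximation, uniformly and in $W^{2,k}$, we may assume in \eqref{touch} that $v$ is smooth and $\inf v>0$. Let $m(a,b)$ be a smooth, concave, non-decreasing function equal to $\min\{a,b\}$ for $|a-b|\ge\rho$, where $\rho<\inf v$. We apply Theorem \ref{Morse} to two sweeps from $h$ to $h+\delta\psi$. The first is $h+s\psi$, on which $\sigma_k^-=0$. The second is $m(u,h+s\psi)$ followed by $m(u+s,h+\delta\psi)$. In each piece $0\le s\le\delta$.

Along the second sweep the Hessians are bounded above independently of $\rho$, so $\sigma_k^\Gamma$ is bounded. Letting $\rho\to0$, dominated convergence gives
$$\int_0^\delta\!\!\int_U\psi\,\sigma_k(\kappa[h+s\psi])\le\int_0^\delta\!\!\int_{\{s\psi<v\}}\psi\,\sigma_k(\kappa[h+s\psi])+\int_U(\delta-v)^+\sigma_k^\Gamma(\kappa[u]),$$
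which is \eqref{touch}.
\end{proof}

The next two lemmas adapt the ingredients of Ros's proof. For $W^{2,n}$-domains they follow from \cite{SV}. The second is close to the Heintze--Karcher inequalities of \cite{DM,HS}.

\begin{lemma}\label{Minkowski}
If $2\le k\le n$ and $\Omega$ is a bounded $W^{2,k}$-domain, then
$$\int H_{\Omega,k-1}\,d\mu=\int(x\bullet\nu)H_{\Omega,k}\,d\mu.$$
\end{lemma}

\begin{proof}
On a smooth hypersurface the $(k-1)$-th Newton tensor $T$ is divergence free \cite{Re}. Let $x^\top$ be the tangential part of the position vector, and let $\vartheta$ be an ambient test function supported in a chart. Integrating $\Div(\vartheta Tx^\top)$ we get
$$\int\Big(\vartheta\big[(n-k+1)\sigma_{k-1}-k\sigma_k\,x\bullet\nu\big]+Tx^\top\bullet\nabla\vartheta\Big)d\mu=0.$$
In the chart the integrand, including the area element, is a continuous function of $x$, $u$, $\nabla u$ and $D^2u$. It is bounded by $C(1+|D^2u|)^k$, by \eqref{perturb} and because $k\ge2$. So the identity extends by mollification to continuous $W^{2,k}$-graphs. We sum it over a partition of unity.
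\end{proof}

\begin{lemma}\label{volume}
If $\Omega$ is a bounded $W^{2,1}$-domain and $H_{\Omega,1}\ge1$ almost everywhere, then $(n+1)\mathcal L^{n+1}(\Omega)\le\mu(\partial\Omega)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be smooth near $p\in\partial\Omega$, with $\Phi(p)=0$, $\nabla\Phi(p)\ne0$ and $\{\Phi<0\}\subseteq\Omega$. We claim that $X=\nabla\Phi/|\nabla\Phi|$ satisfies $\Div X(p)\ge n$. Suppose not. After adding $\epsilon|\cdot-p|^2$ to $\Phi$, we still have $\Div X<n$ near $p$. In a chart, the field $Z(x,t)=(\nabla u,-1)/W(\nabla u)$ satisfies $\Div Z\ge n$. For small $\delta$, the function $\zeta=(\min\{\delta-\Phi,u(x)-t\})^+$ is not identically zero, belongs to $W^{1,1}$, and is supported near $p$. Almost everywhere its gradient is a non-negative multiple of $Z$ or of $-X$. Hence
$$0<\int\zeta\,\Div(Z-X)=-\int(Z-X)\bullet\nabla\zeta\le0,$$
a contradiction.

The function $\rho=\dist(\cdot,\partial\Omega)$ is locally semiconcave in $\Omega$. Let $x$ be a point where it is twice differentiable. Put $r=\rho(x)$ and $p=x-r\nabla\rho(x)\in\partial\Omega$. Comparison with $|\cdot-p|$ gives $D^2\rho\le I/r$ and $D^2\rho(\nabla\rho,\nabla\rho)=0$ at $x$. Let $P$ be the second order Taylor polynomial of $\rho$ at $x$ minus $\epsilon|\cdot-x|^2/2$. We orient the hypersurface $\{P=r\}$ by $\mathbf n=-\nabla P/|\nabla P|$. Its principal curvatures at $x$ satisfy $k_i>-1/r$, and their mean is $\bar k=\epsilon-\Delta\rho(x)/n$.

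The map $(x',s)\mapsto x'+s\mathbf n(x')$, $x'\in\{P=r\}$, is thus a diffeomorphism near $(x,r)$. As $P\le\rho$ near $x$, the claim applies to $\Phi=s-r$. With Jensen's inequality we obtain
$$1\le\frac1n\sum_i\frac{k_i}{1+rk_i}\le\frac{\bar k}{1+r\bar k}.$$
Letting $\epsilon\to0$, we get $\rho<1$ and $-(1-\rho)\Delta\rho\ge n$ almost everywhere. So $w=(1-\rho)^2/2$ is locally semiconvex, $|\nabla w|\le1$, and $\Delta w\ge n+1$ in the sense of distributions. It follows that $(n+1)\int\zeta\le\int|\nabla\zeta|$ for every non-negative $\zeta\in W^{1,1}$ with compact support in $\Omega$.

Finally, let $\vartheta_0,\dots,\vartheta_m$ be a partition of unity near $\overline\Omega$, with $\vartheta_0\in C_c^\infty(\Omega)$ and the other $\vartheta_i$ supported in charts $\{t_i>u_i\}$. We take
$$\zeta=\vartheta_0+\sum_{i\ge1}\vartheta_i\min\big\{1,\big((t_i-u_i)/\epsilon-1\big)^+\big\}.$$
As $\epsilon\to0$, we have $\int\zeta\to\mathcal L^{n+1}(\Omega)$ and $\limsup\int|\nabla\zeta|\le\sum_i\int\vartheta_i\,d\mu=\mu(\partial\Omega)$.
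\end{proof}

\begin{theorem}\label{sphere}
Let $2\le k\le n$ and let $\Omega\subseteq\R^{n+1}$ be a bounded connected $W^{2,p}$-domain with $H_{\Omega,k}=\lambda\in\R$ almost everywhere. If one of the conditions {\rm(1)}, {\rm(2)}, {\rm(3)} of Theorem \ref{A} holds, then $\Omega$ is a ball.
\end{theorem}

\begin{proof}
By the Jordan--Brouwer theorem, each component of $\partial\Omega$ bounds a bounded connected $W^{2,p}$-domain. Let $\Sigma$ be a component containing a point of $\overline\Omega$ farthest from the origin, and let $\Omega_0$ be the domain it bounds. Then $\Omega\subseteq\Omega_0$, and $\kappa_{\Omega_0}=\kappa_\Omega$ on $\Sigma$.

By Lemma \ref{elliptic points}, $\kappa_\Omega\in\Gamma_k$ on a subset of $\Sigma$ of positive measure. So $\lambda>0$, and after a dilation $\lambda=1$. Since $\Sigma$ is connected, it follows that $\kappa_\Omega\in\Gamma_k$ almost everywhere on $\Sigma$. Here we use Theorem \ref{propagation} in cases (1) and (3), and Theorem \ref{Hadamard} in case (2).

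By \eqref{Maclaurin}, $H_{\Omega,1}\ge1$ and $H_{\Omega,k-1}\ge1$ on $\Sigma$. Lemma \ref{Minkowski}, the divergence theorem and Lemma \ref{volume} give
$$\mu(\Sigma)\le\int_\Sigma H_{\Omega,k-1}\,d\mu=\int_\Sigma x\bullet\nu\,d\mu=(n+1)\mathcal L^{n+1}(\Omega_0)\le\mu(\Sigma).$$
Hence $H_{\Omega,k-1}=1$, and so $\kappa_\Omega=(1,\dots,1)$ almost everywhere on $\Sigma$. In a chart, the weak differential of $\nabla u/W(\nabla u)$ is the diagonalizable matrix $D^2W(\nabla u)D^2u$, which therefore equals $I$. Thus $\nabla u/W(\nabla u)=x-x_0$ for some $x_0$, and the graph lies in a unit sphere. As $\Sigma$ is compact and connected, $\Omega_0$ is a unit ball.

Any other component of $\partial\Omega$ would bound a domain with $|H_k|=1$ contained in a ball of radius less than $1$. This is impossible by Lemma \ref{elliptic points}. So $\Omega=\Omega_0$.
\end{proof}

\begin{remark}\label{spindle}
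The classical spindles show that the exponent in (2) cannot be lowered. For $0<c<1$, consider the closed convex hypersurface of revolution whose unit normal has radial component $\varphi(r)=(r^n+c)^{1/n}$ at distance $r$ from the axis. Its principal curvatures are $\varphi/r$, with multiplicity $n-1$, and $\varphi'$. Their product is $1$. It has two conical points, near which $|D^2u|\le C/r$. So it bounds a $W^{2,p}$-domain for every $p<n$.
\end{remark}

\begin{remark}
In \cite[Remark 6.3]{SV} ellipticity is also expressed by the inequalities $\partial_i\sigma_k(\kappa_\Omega)\ge0$. As a pointwise condition this is weaker than \eqref{ellipticity}. At $(-5,-5,-5,2)$ the function $\sigma_3$ and its first derivatives are positive, while $\sigma_1<0$. This is why we quoted their theorem in the form \eqref{ellipticity}. In cases (1) and (2) neither condition is needed.
\end{remark}

\end{document}
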